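\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\tO}{\widetilde{\mathrm{O}}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title{Fisher-Hartwig asymptotics for random normal matrices\\ from upper bounds on the density}
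\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Bourgade, Dubach, Hartung and Keles computed the joint fractional moments of the characteristic polynomial of random normal matrices, for a general potential and in the presence of a mesoscopic linear statistic. We give a short proof of their formula, with the same uniformity and a slightly smaller error term.

The proof studies the one-point density of the ensemble biased by the singularities. The mean value inequality bounds this density from above, and matching lower bounds follow by counting the total charge. No $\bar\partial$-estimate, Fredholm determinant or concentration inequality is needed.
\end{abstract}

\tableofcontents

\section{Introduction}

For a weight $w\geq 0$ on the complex plane, the moment determinant
\[
Z_N(w)=\det\Big(\int z^i\bar z^j w(z)\,\rd^2z\Big)_{0\leq i,j<N}
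=\frac1{N!}\int_{\C^N}\prod_{j<k}|z_j-z_k|^2\prod_{i=1}^N w(z_i)\,\rd^2z_i
\]
is the partition function of a two-dimensional Coulomb gas. When $w$ vanishes at finitely many points like a power of the distance, it gives the fractional moments of a random characteristic polynomial. For instance, let $M$ be a complex Ginibre matrix with entries of variance $1/N$, let $\zeta_1,\dots,\zeta_m$ be distinct points of the open unit disc, and let $\gamma_j\geq0$. Then
\[
\E\prod_{j=1}^m|\det(M-\zeta_j)|^{\gamma_j}\sim
\prod_{j=1}^m e^{\frac{\gamma_j}2N(|\zeta_j|^2-1)}N^{\frac{\gamma_j^2}8}\frac{(2\pi)^{\gamma_j/4}}{\G(1+\gamma_j/2)}
\prod_{j<k}|\zeta_j-\zeta_k|^{-\frac{\gamma_j\gamma_k}2},
\]
where $\G$ is the Barnes function. This is a special case of the main theorem of Bourgade, Dubach, Hartung and Keles \cite{BDHK}. The purpose of this paper is to give an elementary proof of that theorem in its general form.

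\subsection{Fisher-Hartwig asymptotics.}

For Toeplitz determinants, formulas of this type were conjectured by Fisher and Hartwig \cite{FH}. Widom \cite{Wid} proved the case of root singularities, and Deift, Its and Krasovsky \cite{DIK} the general case. In the plane, smooth weights were treated by Rider and Vir\'ag \cite{RV} for the Ginibre ensemble, and by Ameur, Hedenmalm and Makarov \cite{AHM11,AHM15} for general potentials. Webb and Wong \cite{WW} handled one singularity in the Ginibre ensemble by Riemann-Hilbert analysis. After \cite{BDHK}, Cipolloni and Landon \cite{CL} obtained joint moments for matrices with i.i.d.\ entries by a dynamical method. Their moment formula overlaps with the theorem below only for the Ginibre ensemble, with singularities at macroscopic distance from the edge. For general potentials we know of no proof other than that of \cite{BDHK}.

Let $\E$ be the expectation for the points $z_1,\dots,z_N$ with density proportional to
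\[
\prod_{j<k}|z_j-z_k|^2\prod_i e^{-NV(z_i)},
\]
where $V$ satisfies the assumptions of Subsection \ref{sub:V}. These points are the eigenvalues of a random normal matrix. Their equilibrium measure $\mu_V$ has density $\rho\one_S$, where $\rho=\Delta V/(4\pi)$ and the open set $S$ is the droplet. Put $L=\log(\Delta V/4)$.

For a function $g$ on $\bar S$, let $g^S$ be equal to $g$ on $\bar S$ and to the bounded harmonic extension of $g|_{\partial S}$ outside. Let $\omega^\infty$ be the harmonic measure of $\C\setminus\bar S$ at infinity, and $\fs$ the logarithm of the capacity of $\bar S$. We recall \cite[Chapters II--III]{GM} that the Green function with pole at infinity, extended by $0$ on $S$, has Laplacian $2\pi\omega^\infty$, and that
\begin{equation}\label{eq:harm}
\int g\,\rd\omega^\infty=g^S(\infty),\qquad \int\log|z-\zeta|\,\rd\omega^\infty(z)=\fs\quad(\zeta\in S).
\end{equation}
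The class $\mathscr S_{n,C,\kappa}$ of mesoscopic test functions is defined in Subsection \ref{sub:not}.

\begin{theorem}[General potential]\label{thm:main}
Fix $C>1$, $m\in\mathbb N$ and $0<\kappa\leq 1/5$. Let $f\in\mathscr S_{4,C,\kappa}$ and $\gamma_1,\dots,\gamma_m\in[0,C]$. Let $\zeta_1,\dots,\zeta_m\in S$ be at distance greater than $N^{-1/2+\kappa}$ from each other and from $\partial S$. Then, uniformly in these data,
\begin{align*}
\E\Big[e^{\sum_i f(z_i)}\prod_{j=1}^m\prod_{i=1}^N|z_i-\zeta_j|^{\gamma_j}\Big]
={}&e^{N\int f\rd\mu_V+\frac1{8\pi}\int_\C(|\nabla f^S|^2+\one_S\Delta f+L^S\Delta f)}
\prod_{j=1}^m e^{\frac{\gamma_j}2(\int f\rd\omega^\infty-f(\zeta_j))}\\
&\times\prod_{j=1}^m e^{\gamma_jN\int\log|z-\zeta_j|\rd\mu_V(z)}\,N^{\frac{\gamma_j^2}8}\,\frac{(2\pi)^{\gamma_j/4}}{\G(1+\gamma_j/2)}\\
&\times\prod_{j=1}^m e^{\frac{\gamma_j}4(L(\zeta_j)-L^S(\infty))+\frac{\gamma_j^2}8(L(\zeta_j)+2\fs)}\\
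&\times\prod_{j<k}|\zeta_j-\zeta_k|^{-\frac{\gamma_j\gamma_k}2}e^{\frac{\gamma_j\gamma_k}2\fs}\ \big(1+\OO(N^{-\kappa/6})\big).
\end{align*}
\end{theorem}

This contains \cite[Theorem 1.1]{BDHK}, which assumes $f\in\mathscr S_{5,C,\kappa}$ and $\kappa\leq 1/(100C)$, and has error $\OO(N^{-\kappa/10})$. In that paper the formula is the input for the convergence of the characteristic polynomial to Gaussian multiplicative chaos. We do not revisit this application.

\begin{remark}[Other exponents]
Our proof uses that $|z-\zeta|^\gamma$ is log-subharmonic. As written, it does not cover negative or complex exponents.
\end{remark}

\subsection{Outline.}

The proof in \cite{BDHK} adapts the surgery of \cite{BF}. The singularities are smoothed below the microscopic scale and localized. They are then decoupled, and compared with the Ginibre ensemble, through two estimates on Fredholm determinants. The long range part is restored by Ward identities, whose errors are controlled by concentration bounds and a high moment isotropy estimate. These steps rest on kernel asymptotics, obtained from H\"ormander's estimate, and on off-diagonal decay of the kernel.

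We use none of these estimates. The logarithmic derivative of $Z_N$ along a path of weights is an integral against the one-point density $R$ of the biased ensemble, so it is enough to understand $R$. This takes four steps.
\begin{enumerate}
\item[(1)] The mean value inequality gives $R\leq(1+\mathrm o(1))N\rho$, even at the edge and at the singularities (Lemma \ref{lem:upper}).
\item[(2)] Jensen's inequality and the maximum principle show that the logarithmic potential of $R-N\rho\one_S$ is $\OO(\log N)$ everywhere (Proposition \ref{prop:pot}). No mesoscopic region can therefore miss much charge, and the bound (1) is almost an equality on average. Near equality in the mean value inequality forces the kernel to be isotropic (Lemma \ref{lem:iso}).
\item[(3)] One Ward identity then gives the mean of any smooth mesoscopic statistic up to $\mathrm o(1)$ (Proposition \ref{prop:mean}).
\item[(4)] Near a singularity, expanding in monomials bounds $R$ from above by an incomplete gamma function. By (3) the two have almost the same mass, so they are close in $L^1$ (Lemma \ref{lem:local}). The logarithmic moment of this profile produces the Barnes function.
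\end{enumerate}

Several ingredients are borrowed. Reducing Laplace transforms to biased means is Johansson's method \cite{Joh}, and differentiating in the exponent is standard for Fisher-Hartwig problems \cite{Kra,WW}. The exterior bound in (1), the form of the Ward identity in (3) and the role of the harmonic extension come from \cite{AHM15}. That paper proves the limit in Proposition \ref{prop:mean} for fixed smooth data, using kernel asymptotics. Combining a sharp upper bound on a Bergman density with its total mass is an idea we take from Berman \cite{Ber09,Ber08}. The profile in (4), and the fact that it dominates every scaling limit, are due to Ameur, Kang and Seo \cite{AKS}. They identify the limit for potentials that are radial up to a harmonic polynomial. We split the logarithm into a smooth part and a local part as in \cite{BF,BDHK}.

What we add is the potential bound in (2), and its use together with (3) to make Berman's argument local and quantitative. The bound was not known to us in this form. Related maximum principle arguments exist for Coulomb ground states, see \cite{RS}.

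\subsection{Assumptions on the potential.}\label{sub:V}

The following hypotheses are those of \cite{BDHK}, without the polynomial upper bound on $V$ and $\nabla V$, which we do not need.
\begin{itemize}
\item[(A1)] $V\in\mathscr C^2(\C)$, and $\liminf_{|z|\to\infty}(V(z)-(2+\epsilon)\log|z|)\geq0$ for some $\epsilon>0$.
\item[(A2)] The support of $\mu_V$ is $\bar S$, where $S$ is the interior of a real-analytic Jordan curve.
\item[(A3)] $V$ is real-analytic near $\bar S$.
\end{itemize}
By \cite[Theorems I.1.3 and II.1.3]{ST}, $\mu_V$ has density $\rho\one_S$, and for a suitable constant the $\mathscr C^1$ function
\[
\check V(z)=2\int\log|z-u|\,\rd\mu_V(u)+\mathrm{const}
\]
satisfies $\check V\leq V$, with equality on $\bar S$.
\begin{itemize}
\item[(A4)] $\Delta V>0$ on $\bar S$, and $\check V<V$ outside $\bar S$.
\end{itemize}

\subsection{Notations and conventions.}\label{sub:not}

Integrals with no specified measure are taken with respect to area, and over $\C$ if no domain is given. We write $\partial=\frac12(\partial_x-\ii\partial_y)$, so that $\Delta=4\partial\bar\partial$.

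\step{Test functions.} The class $\mathscr S_{n,C,\kappa}$ consists of sums of at most $C\log N$ real functions $g_i\in\mathscr C^n(\C)$ with the following properties. Each $g_i$ is supported in a disc of radius $\epsilon_i\in[N^{-1/2+\kappa},1]$, and its partial derivatives of order $k$ are bounded by $\epsilon_i^{-k}$ for $0\leq k\leq n$.\footnote{The norm defining this class in \cite{BDHK} is printed as $\sum_k\epsilon^{-k}\|\nabla^kg\|_\infty$ and used as $\sum_k\epsilon^{k}\|\nabla^kg\|_\infty$. Our class contains theirs under either reading.}

\step{Errors and scales.} All estimates are for large $N$, with constants depending only on $V,C,m,\kappa$. We write $a\lesssim b$ for $a=\OO(b)$. We write $a\preceq b$, or $a=\tO(b)$, if $|a|\leq(\log N)^cb$ for some constant $c$. Set
\[
\theta=N^{-\kappa/5},\qquad \delta=N^{-1/2}\log N,\qquad \tau=N^{-1/2+2\kappa/5},\qquad r=N^{-1/2+\kappa}.
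\]
Thus $\delta\ll\tau\ll r$, and since $\kappa\leq1/5$,
\[
\delta/\tau\preceq\theta^2,\qquad \tau/r=\theta^3,\qquad N\tau^2=\theta^{-4},\qquad N\tau\leq r^{-2},\qquad\tau\leq\theta^6 .
\]
Every $f$ as in the theorem satisfies $|f|\leq C\log N$, $|\nabla^kf|\preceq r^{-k}$ for $k\leq 4$, and $\|\nabla f\|_{L^2}\preceq1$.

\step{Geometry.} Let $S_t=\{z:\dist(z,S)\leq t\}$. Fix a small $t_0>0$ such that $V$ is smooth and $\rho>0$ near $S_{t_0}$, and such that $z=z'+t\bn$ defines coordinates for $z'\in\partial S$ and $|t|\leq t_0$. Here $\bn$ is the outer unit normal at $z'$, viewed as a complex number. For $z_0\in S_{t_0}$ we use the $1$-Lipschitz function
\[
d(z)=(\tau^2+|z-z_0|^2)^{1/2}.
\]
All estimates involving $d$ are uniform in $z_0$. Direct integration gives
\begin{equation}\label{eq:d}
\int_{S_{t_0}}d^{-2}\preceq1,\qquad \int_{S_\delta\setminus S}d^{-2}\lesssim\frac\delta\tau,\qquad
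\int d^{-3}\lesssim\frac1\tau,\qquad \int|\Delta(d^{-2})|\lesssim\frac1{\tau^2}.
\end{equation}

\step{Biased measures.} For $f,\gamma_j,\zeta_j$ as in the theorem, put
\[
\phi=f+\sum_j\gamma_j\log|\cdot-\zeta_j|,\qquad w=e^{-NV+\phi}.
\]
Let $\mathscr P_N\subset L^2(w)$ be the space of polynomials of degree less than $N$, and $(p_i)$ an orthonormal basis. The $N$-point ensemble with weight $w$ is determinantal, with kernel
\[
K(z,u)=\sum_ip_i(z)\overline{p_i(u)}\sqrt{w(z)w(u)}.
\]
Its one-point function is $R(z)=K(z,z)$, and its two-point function is $R(z)R(u)-|K(z,u)|^2$. Moreover
\begin{equation}\label{eq:K}
R(z)=\max_{p\in\mathscr P_N,\ \|p\|=1}|p(z)|^2w(z),\qquad \int|K(z,u)|^2\,\rd^2u=R(z),\qquad\int R=N.
\end{equation}
The excess charge and its potential are
\[
D=R-N\rho\one_S,\qquad\Psi(z)=\int\log|z-u|\,D(u)\,\rd^2u,
\]
so that $\int D=0$ and $\Delta\Psi=2\pi D$.

\section{Preliminaries on the one-point function}

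\subsection{Upper bounds.}

We start with two Taylor expansions. Let $z\in S_{t_0/2}$ and $b=\pi N\rho(z)$. Expand $V$ to second order and $f$ to first order at $z$, and recall that $N\tau\leq r^{-2}$. This gives a holomorphic polynomial $H$, depending on $z$, such that
\begin{equation}\label{eq:taylor}
w(u)=|e^{H(u)}|^2e^{-b|u-z|^2}\prod_j|u-\zeta_j|^{\gamma_j}\,\Big(1+\tO\Big(\frac{|u-z|^2}{r^2}\Big)\Big),\qquad |u-z|\leq8\tau .
\end{equation}

Next, suppose that $y$ is $\mathscr C^2$ up to the boundary in $S_{t_0}\setminus S$ and vanishes on $\partial S$. Its tangential derivative is zero, so $\partial_{\bn}y=2\bar\bn\,\bar\partial y$ on $\partial S$. Hence, for $z=z'+t\bn$ with $0\leq t\leq t_0$,
\begin{equation}\label{eq:edge}
y(z)=2t\,\bar\bn\,\bar\partial y(z)+\OO\Big(t^2\sup_{[z',z]}|\nabla^2y|\Big).
\end{equation}
This applies to $W=\partial(V-\check V)$. Indeed $W$ is continuous and vanishes on $\bar S$, and outside $\bar S$ the function $\check V$ is harmonic with smooth boundary values. Since $\bar\partial W=\pi\rho$ there,
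\begin{equation}\label{eq:W}
W(z)=2\pi t\,\bar\bn\,\rho(z)+\OO(t^2).
\end{equation}
In particular $V-\check V\asymp t^2$ for small $t>0$. Together with (A1) and (A4), this gives
\begin{equation}\label{eq:gap}
V(z)-\check V(z)\gtrsim\min\big(1,\dist(z,S)^2\big)\log(2+|z|).
\end{equation}

\begin{lemma}\label{lem:upper}
We have $R\leq N\rho+\tO(N\theta^2)$ on $S_\delta$, and $R(z)\leq N^{-10}(1+|z|)^{-10}$ outside $S_\delta$. In particular $R\lesssim N$ and $|D|\lesssim N$ everywhere.
\end{lemma}

\begin{proof}
Let $p\in\mathscr P_N$ have norm one, and let $z\in S_\delta$. Since $\gamma_j\geq0$, the function $|pe^H|^2\prod_j|\cdot-\zeta_j|^{\gamma_j}$ is subharmonic. By \eqref{eq:taylor} and the mean value inequality on circles centered at $z$,
\[
1\geq\int_{\B(z,\delta)}|p|^2w\geq\big(1-\tO(\theta^2)\big)\,|p(z)|^2w(z)\,\frac{1-e^{-b\delta^2}}{N\rho(z)} .
\]
As $b\delta^2\asymp(\log N)^2$, the first claim follows from \eqref{eq:K}.

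On $\partial S$ we have $\phi=\OO(\log N)$, so the first claim gives $\log|p|^2-N\check V\leq\OO(\log N)$ there. The left side is subharmonic outside $\bar S$ and tends to $-\infty$ at infinity, so the same bound holds outside $\bar S$. Therefore $R\leq N^{\OO(1)}e^{\phi-N(V-\check V)}$ outside $S$. The second claim follows, because by \eqref{eq:gap} we have $N(V-\check V)\gtrsim(\log N)^2\log(2+|z|)$ outside $S_\delta$.
\end{proof}

\subsection{The electric potential.}

The next bound takes the place of all lower bounds on the kernel.

\begin{proposition}\label{prop:pot}
We have $\|\Psi\|_\infty\lesssim\log N$.
\end{proposition}

\begin{proof}
\step{First step: the density is determined by the potential.} We show that for some $c_N$ independent of $z$,
\begin{equation}\label{eq:liouville}
\log R(z)=2\Psi(z)-c_N+\phi(z)-N(V-\check V)(z)+\OO(\log N),\qquad z\in S_\delta\setminus\{\zeta_1,\dots,\zeta_m\}.
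\end{equation}
Let $\E'$ refer to $N-1$ points with the same weight $w$, and let $X=\sum_{i<N}\log|z-z_i|^2$. By definition of the one-point function, $R(z)$ is a constant multiple of $w(z)\E'[e^X]$. By convexity of $s\mapsto\log\E'[e^{sX}]$,
\begin{equation}\label{eq:jensen}
\E'[X]\leq\log\E'[e^X]\leq\frac{\E'[Xe^X]}{\E'[e^X]}.
\end{equation}
The outer terms are the means of $X$ for the determinantal processes attached to the subspaces $\mathscr P_{N-1}$ and $(\cdot-z)\mathscr P_{N-1}$ of $\mathscr P_N$. Both subspaces have codimension one. Each process therefore has one-point function $R-\sigma$, where $\sigma=|p|^2w$ for a unit vector $p\in\mathscr P_N$ orthogonal to the subspace.

Such a $\sigma$ is a probability density bounded by $R$, so
\[
\int\big|\log|z-u|\big|\,\sigma(u)\,\rd^2u\lesssim\log N .
\]
Indeed, the region $N^{-1}\leq|z-u|\leq N$ contributes at most $\log N$, and the rest contributes $\OO(1)$ by Lemma \ref{lem:upper}. Up to $\OO(\log N)$, both outer terms of \eqref{eq:jensen} are thus equal to
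\[
2\int\log|z-u|R(u)\,\rd^2u=2\Psi(z)+N\check V(z)+\mathrm{const}.
\]
This proves \eqref{eq:liouville}.

\step{Second step: maximum principle.} Let $A=\{R\geq1\}$, a compact subset of $S_\delta$. We claim that
\begin{equation}\label{eq:twosided}
2\Psi\geq c_N-\OO(\log N)\ \text{ on }A,\qquad 2\Psi\leq c_N+\OO(\log N)\ \text{ on }\bar S.
\end{equation}
The first bound follows from \eqref{eq:liouville}, because $\phi\leq\OO(\log N)$ on $S_\delta$ and $V\geq\check V$. Outside the discs $\B(\zeta_j,1/N)$, the second follows from \eqref{eq:liouville}, $R\lesssim N$ and $\phi=\OO(\log N)$. Since $|\nabla\Psi|\lesssim N$, both bounds extend to the omitted points and discs.

By Lemma \ref{lem:upper}, the mass of $R$ outside $A$ is $\OO(1)$. Hence
\[
D_0=\lambda R\one_A-N\rho\one_S
\]
has integral zero for some $\lambda=1+\OO(1/N)$. Let $\Psi_0$ be its logarithmic potential. The difference $D-D_0$ has integral zero and is $\OO((1+|u|)^{-10})$, so
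\[
\Psi(z)-\Psi_0(z)=\int\log\frac{|z-u|}{1+|z|}\,(D-D_0)(u)\,\rd^2u=\OO(1)
\]
uniformly in $z$. The function $\Psi_0$ is continuous on the Riemann sphere and vanishes at infinity. It is superharmonic outside $A$ and subharmonic outside $\bar S$, the point at infinity included. It therefore attains its minimum on $A$ and its maximum on $\bar S$. By \eqref{eq:twosided}, $2\Psi_0=c_N+\OO(\log N)$ everywhere. Evaluating at infinity gives $c_N=\OO(\log N)$.
\end{proof}

\begin{corollary}\label{cor:L1}
We have $\int d^{-2}|D|\preceq N\theta^2$ and $\int d^{-2}|\nabla\Psi|^2\preceq N\theta^2$.
\end{corollary}

\begin{proof}
Lemma \ref{lem:upper} and \eqref{eq:d} give $\int d^{-2}D_+\preceq N\theta^2+N\delta/\tau\preceq N\theta^2$. Proposition \ref{prop:pot} gives
\[
\int d^{-2}D=\frac1{2\pi}\int\Psi\,\Delta(d^{-2})\preceq\tau^{-2}=N\theta^4 .
\]
The first bound follows from $|D|=2D_+-D$. For the second, integrate the identity $|\nabla\Psi|^2=\frac12\Delta(\Psi^2)-2\pi\Psi D$ against $d^{-2}$, and use Proposition \ref{prop:pot}, \eqref{eq:d} and the first bound.
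\end{proof}

\subsection{Local isotropy.}

The tail and the anisotropy of the kernel are measured by
\[
T(z)=\int_{|u-z|\geq\delta}|K(z,u)|^2\,\rd^2u,\qquad I(z)=\int_{|u-z|<\delta}\frac{\bar z-\bar u}{z-u}\,|K(z,u)|^2\,\rd^2u .
\]
Both are small wherever the upper bound of Lemma \ref{lem:upper} is nearly attained.

\begin{lemma}\label{lem:iso}
We have $\int d^{-2}(T+|I|)\preceq N\theta$.
\end{lemma}

\begin{proof}
By \eqref{eq:K}, $T+|I|\leq R$. Outside $S$ this is $|D|$, and Corollary \ref{cor:L1} applies. The discs $\B(\zeta_j,\delta)$ contribute $\OO(N\delta^2/\tau^2)$.

Fix any other $z\in S$, and write $R=R(z)$, $D=D(z)$, and so on. Each $|u-\zeta_j|^{\gamma_j}$ is the squared modulus of a holomorphic function on $\B(z,\delta)$. By \eqref{eq:taylor}, there is therefore a holomorphic function $q$ on this disc such that
\[
|K(z,u)|^2=|q(u)|^2e^{-b|u-z|^2}\big(1+\tO(\theta^2)\big),\qquad q(z)=R.
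\]
Let $\|\cdot\|$ be the $L^2$ norm on $\B(z,\delta)$ with the weight $e^{-b|u-z|^2}$. Constants are orthogonal to holomorphic functions vanishing at $z$, so by \eqref{eq:K}
\[
R-T=\|q\|^2+\tO(N\theta^2)=\frac{R^2}{N\rho}+\|q-R\|^2+\tO(N\theta^2).
\]
Since $R-R^2/(N\rho)=-RD/(N\rho)=\OO(|D|)$, we obtain
\[
T+\|q-R\|^2\preceq|D|+N\theta^2 .
\]
The function $(\bar z-\bar u)/(z-u)$ has mean zero on circles centered at $z$. We may thus replace $|q|^2$ by $|q|^2-R^2$ in $I$, and the Cauchy-Schwarz inequality gives
\[
|I|\leq\|q-R\|\,(\|q\|+\|R\|)+\tO(N\theta^2),\qquad\text{where }\|q\|+\|R\|\lesssim\sqrt N.
\]
Altogether $T+|I|\preceq\sqrt{N|D|}+N\theta$. Integrate this against $d^{-2}$ over $S$, using the Cauchy-Schwarz inequality, \eqref{eq:d} and Corollary \ref{cor:L1}.
\end{proof}

\section{Smooth linear statistics}

Call a real function $g\in\mathscr C^4(\C)$ \emph{admissible} if $|g(z)|\preceq1+|z|$ on $\C$ and, for some $z_0\in S_{t_0}$,
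\[
|\nabla^kg|\preceq d^{-k}\quad\text{on }S_{t_0},\qquad 0\leq k\leq4 .
\]
This one condition covers bump functions on all scales between $\tau$ and $1$, as well as the logarithm smoothed on the scale $\tau$. No multiscale decomposition will be needed.

\subsection{Harmonic extension.}

We use the boundary Schauder estimate in the following form \cite[Corollary 6.7 and Theorem 6.19]{GT}. Let $\Omega$ have smooth boundary in $\B(0,2)$, and let $y$ be harmonic in $\Omega\cap\B(0,2)$ and continuous up to the boundary. Then
\[
\|y\|_{\mathscr C^3(\bar\Omega\cap\B(0,1))}\leq c\,\big(\|y\|_{L^\infty(\Omega\cap \B(0,2))}+\|y\|_{\mathscr C^4(\partial\Omega\cap\B(0,2))}\big),
\]
where $c$ depends only on the smoothness of the boundary.

\begin{lemma}\label{lem:conj}
Let $g$ be admissible. There is a real function $h\in\mathscr C^3(\C)$ such that $g^S+\ii h$ is holomorphic and bounded outside $\bar S$, and $|\nabla^kg^S|+|\nabla^kh|\preceq d^{-k}$ on $S_{t_0}\setminus\partial S$ for $0\leq k\leq3$.
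\end{lemma}

\begin{proof}
For $z=z'+t\bn$, put $d_*(z)=d(z)+|t|\asymp d(z')+|t|$. By the maximum principle, $|g^S|\preceq1$. Let $0<t\leq t_0$, and rescale the disc $\B(z,c\,d_*(z))$ to unit size, where $c$ is a small constant. If this disc misses $\partial S$, use the interior estimates for harmonic functions. Otherwise $d\asymp d_*(z)$ on the doubled disc, so the rescaled boundary values have $\mathscr C^4$ norm $\tO(1)$, and we use the Schauder estimate. In both cases $|\nabla^kg^S(z)|\preceq d_*(z)^{-k}$ for $k\leq3$.

The complement of $\bar S$ in the sphere is simply connected, so $g^S$ has a harmonic conjugate $h$ there. Its derivatives satisfy the same bounds. Normalize $h$ to vanish at a point of $\partial S_{t_0}$. Integrating $\nabla h$ along $\partial S_{t_0}$ and then along normals gives $|h|\preceq1$.

We extend $h$ to $S$ by the usual higher order reflection,
\[
h(z'-t\bn)=\eta(t)\sum_{l=1}^4c_l\,h(z'+t\bn/l),\qquad 0<t\leq t_0,
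\]
and by zero in the rest of $S$. Here $\sum_lc_l(-1/l)^k=1$ for $0\leq k\leq3$, and $\eta$ is a smooth cutoff equal to $1$ near $0$ and to $0$ near $t_0$. The extension is $\mathscr C^3$. The values of $d_*$ at the points in this formula are comparable, so the bounds are preserved. Finally, $d_*\geq d$.
\end{proof}

\subsection{Application of the Ward identity.}

Write $\langle g,y\rangle=\frac1{4\pi}\int\nabla g^S\cdot\nabla y^S$, and set $\psi=\phi-L/2$.

\begin{proposition}\label{prop:mean}
For every admissible $g$,
\[
\int gD=\frac1{8\pi}\int_S\Delta g+\langle g,\psi\rangle+\tO(\theta).
\]
\end{proposition}

\begin{proof}
Take $h$ from Lemma \ref{lem:conj}, and a fixed smooth cutoff $\chi$ which equals $1$ on $S_{t_0/2}$ and is supported in $S_{t_0}$. Put
\[
F=g^S+\ii h,\qquad v=\chi\,\frac{\bar\partial(g+\ii h)}{\pi\rho},\qquad U(z)=\int\frac{D(u)}{z-u}\,\rd^2u .
\]
Then $v$ is $\mathscr C^2$ with compact support, and $|\nabla^kv|\preceq d^{-1-k}$ for $k\leq2$. Moreover $\bar\partial F=\pi\rho v\one_S$, $\bar\partial U=\pi D$ and $|U|=|\nabla\Psi|$.

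Let $P$ be the joint density of the biased ensemble. It is locally in $W^{1,1}$, so $\sum_i\int\partial_{z_i}(v(z_i)P)=0$. This is the Ward identity: the random variable
\[
\sum_{i\neq l}\frac{v(z_i)}{z_i-z_l}+\sum_i\big(\partial v+v\,\partial\phi-Nv\,\partial V\big)(z_i)
\]
has mean zero. We insert the one- and two-point functions, and use $\int\frac{R(u)}{z-u}\rd^2u=N\partial\check V(z)+U(z)$. After division by $N$,
\begin{equation}\label{eq:ward}
\frac1N\int vRU-\int vWR+\frac1N\int(v\,\partial\phi+\partial v)R-\frac1{2N}\iint\frac{v(z)-v(u)}{z-u}|K(z,u)|^2=0 .
\end{equation}
We evaluate the four terms in order.

\step{First term.} Write $R=N\rho\one_S+D$. The Cauchy-Pompeiu formula gives $F(u)-F(\infty)=\int_S\frac{\rho(z)v(z)}{u-z}\rd^2z$. Since $\int D=0$, Fubini's theorem yields $\int_S\rho vU=-\int FD$. Next, $DU=\frac1{2\pi}\bar\partial(U^2)$, so Corollary \ref{cor:L1} gives
\begin{equation}\label{eq:t1}
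\frac1N\int vRU=-\int FD-\frac1{2\pi N}\int\bar\partial v\,U^2=-\int FD+\tO(\theta^2).
\end{equation}

\step{Second term.} The function $y=g-g^S$ vanishes on $\bar S$, as does $W$. On $S_\delta\setminus\bar S$ we have $\bar\partial y=\pi\rho v$, because $F$ is holomorphic there. Comparing \eqref{eq:edge} with \eqref{eq:W} gives $|vW-y|\preceq\delta^2d^{-2}$ on this layer. By \eqref{eq:d}, its integral against $R$ is $\tO(N\delta^3/\tau)=\tO(\theta^2)$. The complement of $S_\delta$ is negligible by Lemma \ref{lem:upper}. Thus
\begin{equation}\label{eq:t2}
\int vWR=\int(g-g^S)D+\tO(\theta^2).
\end{equation}

\step{Third term.} We replace $R$ by $N\rho\one_S$. By Corollary \ref{cor:L1}, $\int|\partial v\,D|\preceq N\theta^2$. The discs $\B(\zeta_j,\delta)$ contribute $\tO(N\delta/\tau)$ to $\int|v\,\partial\phi\,D|$. On the rest of $S_{t_0}$, the $L^2$ norm of $\partial\phi$ is $\tO(1)$, while
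\[
\int|vD|^2\preceq N\int d^{-2}|D|\preceq N^2\theta^2 .
\]
By the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:t3}
\frac1N\int(v\,\partial\phi+\partial v)R=\int_S\rho\,(v\,\partial\phi+\partial v)+\tO(\theta).
\end{equation}

\step{Fourth term.} For all $z\neq u$,
\[
\Big|\frac{v(z)-v(u)}{z-u}\Big|\preceq d(z)^{-2}+d(u)^{-2}.
\]
This follows from the bound on $\nabla v$ if $|z-u|\leq\frac12\max(d(z),d(u))$, and from the bound on $v$ otherwise. By symmetry, the region $|z-u|\geq\delta$ contributes $\tO(\int d^{-2}T)$ to the double integral. For $|z-u|<\delta$,
\[
\frac{v(z)-v(u)}{z-u}=\partial v(z)+\bar\partial v(z)\,\frac{\bar z-\bar u}{z-u}+\tO\big(\delta\,d(z)^{-3}\big),
\]
so this region contributes $\int\partial v\,(R-T)+\int\bar\partial v\,I+\tO(N\delta/\tau)$. By Lemma \ref{lem:iso}, and replacing $R$ by $N\rho\one_S$ as before,
\begin{equation}\label{eq:t4}
\frac1{2N}\iint\frac{v(z)-v(u)}{z-u}|K(z,u)|^2=\frac12\int_S\rho\,\partial v+\tO(\theta).
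\end{equation}

\step{Conclusion.} Insert \eqref{eq:t1}--\eqref{eq:t4} in \eqref{eq:ward}. On $S$ we have $\pi\rho v=\bar\partial F$ and $\partial\rho=\rho\,\partial L$, so
\[
\int(g+\ii h)D=\int_S\rho\Big(v\,\partial\phi+\frac12\partial v\Big)+\tO(\theta)
=\frac1{2\pi}\int_S\partial\bar\partial F+\frac1\pi\int_\C\bar\partial F\,\partial\psi^S+\tO(\theta).
\]
The last integral was extended to $\C$ because $\bar\partial F=0$ outside $\bar S$. We now take real parts. The first term on the right gives $\frac1{8\pi}\int_S\Delta g$. For the second,
\[
4\re\big(\bar\partial F\,\partial\psi^S\big)=\nabla g^S\cdot\nabla\psi^S+\operatorname{div}\big(\psi^S(-\partial_yh,\partial_xh)\big).
\]
The vector field under the divergence is locally in $W^{1,1}$ and decays like $|z|^{-2}$, so the divergence integrates to zero.
\end{proof}

\section{Root singularities}

For $a>0$ let $Q_a(x)=\Gamma(a)^{-1}\int_x^\infty t^{a-1}e^{-t}\rd t$ be the tail of the gamma distribution, and let $Q_0=0$. Markov's inequality gives $Q_a(x)\leq2^ae^{-x/2}$. Integration by parts gives $Q_{a+1}(x)-Q_a(x)=x^ae^{-x}/\Gamma(a+1)$, and summing yields
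\begin{equation}\label{eq:series}
\sum_{k\geq0}\frac{x^{k+a}e^{-x}}{\Gamma(k+a+1)}=1-Q_a(x).
\end{equation}
Define $\beta(a)=\log\big((2\pi)^{a/2}/\G(1+a)\big)$. With $\gamma_{\rm E}$ denoting Euler's constant, the Barnes function is given by
\[
\G(1+a)=(2\pi)^{a/2}e^{-\frac12(a+(1+\gamma_{\rm E})a^2)}\prod_{k\geq1}\Big(1+\frac ak\Big)^ke^{\frac{a^2}{2k}-a}.
\]
Hence $\beta(0)=0$ and $\beta'(a)=\frac12+a-a\,\Gamma'(1+a)/\Gamma(1+a)$. By Fubini's theorem,
\begin{equation}\label{eq:barnes}
\int_0^\infty Q_a(x)\,\rd x=a,\qquad\int_0^\infty Q_a(x)\log x\,\rd x=a\,\frac{\Gamma'(1+a)}{\Gamma(1+a)}-a=\frac12-\beta'(a).
\end{equation}

\subsection{The density near a singularity.}

Fix $j$, and write $\zeta=\zeta_j$, $a=\gamma_j/2$ and $b=\pi N\rho(\zeta)=Ne^{L(\zeta)}$. The model for $D$ near $\zeta$ is
\[
D_*(z)=-N\rho(\zeta)\,Q_a(b|z-\zeta|^2).
\]
On radial functions, the substitution $x=b|z-\zeta|^2$ turns $N\rho(\zeta)\,\rd^2z$ into $\rd x$. In particular $\int D_*=-a$. Since $b\tau^2\asymp\theta^{-4}$, the part of $D_*$ outside $\B(\zeta,\tau/2)$ is exponentially small in $\theta^{-4}$.

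\begin{lemma}\label{lem:local}
We have $\int_{\B(\zeta,\tau)}|D-D_*|\preceq\theta$.
\end{lemma}

\begin{proof}
\step{First step: upper bound.} The disc $\B(\zeta,8\tau)$ lies in $S$ and contains no other singularity. By \eqref{eq:taylor} there is a holomorphic function $E$ on this disc such that
\[
w(u)=|E(u)|^2|u-\zeta|^{2a}e^{-b|u-\zeta|^2}\big(1+\tO(\theta^6)\big).
\]
For $p\in\mathscr P_N$ of norm one, expand $pE$ in powers of $u-\zeta$. These powers are orthogonal on the disc for the radial weight above. Put $x=b|z-\zeta|^2$ and $Y=64b\tau^2$. The Cauchy-Schwarz inequality and \eqref{eq:K} give
\[
R(z)\leq\big(1+\tO(\theta^6)\big)N\rho(\zeta)\sum_{n\in\{a,a+1,\dots\}}\frac{x^ne^{-x}}{\int_0^Yt^ne^{-t}\,\rd t}.
\]
Let $|z-\zeta|\leq2\tau$, so that $x\leq Y/16$. For $n\leq Y/2$, the denominator is $\Gamma(n+1)(1-Q_{n+1}(Y))$, and $Q_{n+1}(Y)\leq2(2/e)^{Y/2}$. For $n>Y/2$, restricting the integral to $[Y/2,Y/2+1]$ shows that the denominator is at least $(Y/2)^ne^{-n-1}$, so the term is at most $e\,(e/8)^n$. By \eqref{eq:series}, the sum is at most $1-Q_a(x)+\OO(e^{-cY})$ for some $c>0$. Since $\rho(z)=\rho(\zeta)+\OO(\tau)$ and $\tau\leq\theta^6$, we get
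\begin{equation}\label{eq:localupper}
D-D_*\leq\tO(N\theta^6)\quad\text{on }\B(\zeta,2\tau).
\end{equation}

\step{Second step: total charge.} Let $0\leq\chi\leq1$ be a smooth bump on the scale $\tau$, equal to $1$ on $\B(\zeta,\tau)$ and supported in $\B(\zeta,2\tau)$. It is admissible with $z_0=\zeta$, and $\chi^S=\chi$. On its support, $\Delta\psi$ is a point mass $4\pi a$ at $\zeta$ plus a function of size $\tO(r^{-2})$. By Proposition \ref{prop:mean},
\[
\int\chi D=-\frac1{4\pi}\int\chi\,\Delta\psi+\tO(\theta)=-a+\tO(\theta)=\int\chi D_*+\tO(\theta).
\]
Together with \eqref{eq:localupper}, this gives
\[
\int\chi|D-D_*|=2\int\chi(D-D_*)_+-\int\chi(D-D_*)\preceq N\tau^2\theta^6+\theta\preceq\theta .\qedhere
\]
\end{proof}

\subsection{The potential at a singularity.}

\begin{proposition}\label{prop:psi}
For $1\leq j\leq m$,
\begin{align*}
\Psi(\zeta_j)={}&\frac12\Big(\int f\,\rd\omega^\infty-f(\zeta_j)\Big)+\frac14\big(L(\zeta_j)-L^S(\infty)\big)+\frac{\gamma_j}4\big(\log N+L(\zeta_j)+2\fs\big)\\
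&+\sum_{k\neq j}\frac{\gamma_k}2\big(\fs-\log|\zeta_j-\zeta_k|\big)+\frac12\beta'\Big(\frac{\gamma_j}2\Big)+\tO(\theta).
\end{align*}
\end{proposition}

\begin{proof}
Keep the notation $\zeta,a,b$. Fix a smooth radial function $\ell$ which vanishes for $|z|\leq1/2$ and equals $\log|z|$ for $|z|\geq1$. Put
\[
g(z)=\log\tau+\ell\Big(\frac{z-\zeta}\tau\Big),\qquad g_{\rm loc}(z)=\log|z-\zeta|-g(z),
\]
so that $\Psi(\zeta)=\int gD+\int g_{\rm loc}D$.

\step{The local part.} The function $g_{\rm loc}$ is supported in $\B(\zeta,\tau)$ and is $\OO(\log N)$ outside $\B(\zeta,1/N)$. On this last disc, $|D|+|D_*|\lesssim N$ gives a contribution $\tO(1/N)$. By Lemma \ref{lem:local} we may therefore replace $D$ by $D_*$. Since $g=\log\tau$ on $\B(\zeta,\tau/2)$, \eqref{eq:barnes} gives
\begin{equation}\label{eq:loc}
\int g_{\rm loc}D=-\frac12\int_0^\infty Q_a(x)\log\frac x{b\tau^2}\,\rd x+\tO(\theta)
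=\frac a2\log(b\tau^2)+\frac12\beta'(a)-\frac14+\tO(\theta).
\end{equation}

\step{The smooth part.} The function $g$ is admissible with $z_0=\zeta$. It is the logarithmic potential of the signed measure $\nu=\Delta g/(2\pi)$, which has mass one, bounded total variation, and support in the closure of $\B(\zeta,\tau)$. The difference $g-g^S$ is the Green function with pole at infinity, so $\Delta g^S=2\pi(\nu-\omega^\infty)$. Integrating by parts in Proposition \ref{prop:mean},
\begin{equation}\label{eq:smooth}
\int gD=\frac14+\frac12\int\psi\,\rd\omega^\infty-\frac12\int\psi\,\rd\nu+\tO(\theta).
\end{equation}
By \eqref{eq:harm},
\[
\int\psi\,\rd\omega^\infty=\int f\,\rd\omega^\infty-\frac12L^S(\infty)+\fs\sum_k\gamma_k .
\]
The integral of $\log|\cdot-\zeta_k|$ against $\nu$ is $g(\zeta_k)$. This equals $\log\tau$ if $k=j$, and $\log|\zeta-\zeta_k|$ otherwise. Hence
\[
\int\psi\,\rd\nu=f(\zeta)-\frac12L(\zeta)+2a\log\tau+\sum_{k\neq j}\gamma_k\log|\zeta-\zeta_k|+\tO(\tau/r).
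\]
Add \eqref{eq:loc} and \eqref{eq:smooth}. The terms in $\log\tau$ cancel, and $\log b=\log N+L(\zeta)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}.}

The hypotheses are preserved when $f$ or the $\gamma_j$ are multiplied by $s\in[0,1]$, so all the estimates above are uniform in $s$. We turn on $f$ first, and then the singularities.

Each summand $g_i$ of $f$ is admissible. This is clear if its support misses $S_{t_0}$. Otherwise choose $z_0$ in the intersection, so that $d\leq3\epsilon_i$ on the support. There are $\OO(\log N)$ summands, so by linearity Proposition \ref{prop:mean} holds for $g=f$. For the bias $\phi=sf$ it gives
\[
\frac{\rd}{\rd s}\log Z_N(e^{-NV+sf})=\int fR=N\int f\,\rd\mu_V+\frac1{8\pi}\int_S\Delta f+s\langle f,f\rangle-\frac12\langle f,L\rangle+\tO(\theta).
\]
The function $f-f^S$ vanishes on $\bar S$, and $L^S$ is harmonic outside. Green's formula therefore gives
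\[
4\pi\langle f,L\rangle=\int\nabla f\cdot\nabla L^S=-\int L^S\Delta f .
\]
Integrating over $s\in[0,1]$,
\begin{equation}\label{eq:szego}
\log\frac{Z_N(e^{-NV+f})}{Z_N(e^{-NV})}=N\int f\,\rd\mu_V+\frac1{8\pi}\int\big(|\nabla f^S|^2+\one_S\Delta f+L^S\Delta f\big)+\tO(\theta).
\end{equation}

Now let $\phi_s=f+s\sum_j\gamma_j\log|\cdot-\zeta_j|$, and let $\Psi_s$ be the corresponding potential. Then
\[
\frac{\rd}{\rd s}\log Z_N(e^{-NV+\phi_s})=\sum_j\gamma_j\Big(N\int\log|z-\zeta_j|\,\rd\mu_V(z)+\Psi_s(\zeta_j)\Big).
\]
Apply Proposition \ref{prop:psi} with the exponents $s\gamma_j$, and integrate over $s\in[0,1]$:
\begin{align*}
\log\frac{Z_N(e^{-NV+\phi_1})}{Z_N(e^{-NV+f})}
={}&\sum_j\Big[\gamma_jN\int\log|z-\zeta_j|\,\rd\mu_V(z)+\frac{\gamma_j}2\Big(\int f\,\rd\omega^\infty-f(\zeta_j)\Big)+\beta\Big(\frac{\gamma_j}2\Big)\Big]\\
&+\sum_j\Big[\frac{\gamma_j}4\big(L(\zeta_j)-L^S(\infty)\big)+\frac{\gamma_j^2}8\big(\log N+L(\zeta_j)+2\fs\big)\Big]\\
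&+\sum_{j<k}\frac{\gamma_j\gamma_k}2\big(\fs-\log|\zeta_j-\zeta_k|\big)+\tO(\theta).
\end{align*}
The expectation in the theorem is $Z_N(e^{-NV+\phi_1})/Z_N(e^{-NV})$. Adding \eqref{eq:szego} and exponentiating completes the proof, since $\tO(\theta)=\OO(N^{-\kappa/6})$. \qed

\end{document}
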